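# A short proof of the negative binomial and binomial approximations to Markov binomial distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ count the visits of a stationary two-state Markov chain to one of its states in $n$ steps. Xia and Zhang [*Bernoulli* **15** (2009) 1335–1350] bounded, with explicit constants, the total variation distance from the law of $S$ to a negative binomial law when $\operatorname{Var}S\ge\mathbb ES$, and to a binomial law otherwise. We derive both bounds from Stein's equation and one identity between rational generating functions. The argument needs no coupling, regeneration or separate smoothing estimate, and it gives smaller constants.

## 1. Introduction and the main results

Fix $\alpha,\beta\in(0,1)$, and consider a stationary Markov chain $\{X_i,\ i\ge0\}$ on $\{0,1\}$ governed by

$$P=\begin{pmatrix}1-\alpha&\alpha\\1-\beta&\beta\end{pmatrix}.$$

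Put $S_k=X_1+\dots+X_k$, with $S_0=0$. For a fixed $n\ge1$, we study the Markov binomial distribution $\mathcal LS$, the law of $S:=S_n$.

An exact formula for $\mathcal LS$ was given by Gabriel (1959). Total variation estimates include the translated Poisson approximation of Barbour and Lindvall (2006), the binomial approximation of Čekanavičius and Roos (2007) and the compound Poisson approximations of Čekanavičius and Vellaisamy (2010). Xia and Zhang (2009) obtained negative binomial and binomial bounds of order $n^{-1/2}$ with all constants specified. Theirs is the only earlier proof of these bounds that we know. It combines Stein's method with two constructions. The first couples run lengths to show that a unit shift changes the law of a partial sum only slightly. The second couples conditioned chains in both directions of time, and calls for a series of mixed moment estimates.

Our aim is to replace both constructions by a short calculation. The error in Stein's equation is controlled by the difference of two polynomials. We express that difference through the signed measures $\mathbb E[S_k-\mathbb ES_k;\,S_k\in\cdot\,]$, $k\le n$, with geometrically decaying weights, up to a bounded remainder. The only probabilistic estimate then required is $\mathbb E|S_k-\mathbb ES_k|\le\sqrt{\operatorname{Var}S_k}$.

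Several ingredients are known. After normalization, the two polynomials generate the shifted size-biased law of $S$ and the discrete zero-biased law of Goldstein and Xia (2006). Reducing the problem to their comparison is a form of the $w$-function method; see Papathanasiou and Utev (1995), Teerapabolarn and Boondirek (2010) and, for a related comparison of two biased laws, DeSalvo (2026). The recurrence for $\mathbb Ez^{S_k}$ appears, for example, in Dekking and Kong (2011). Upadhye, Čekanavičius and Vellaisamy (2017) derive Stein operators from generating functions, and Kumar and Upadhye (2017) do so for runs by differentiating a double generating function in both variables, as we do. The treatment of values outside the binomial support is due to Xia and Zhang, and is reproved in Lemma 3.1. Our contribution is the identity (2.1) and the estimate drawn from it.

Throughout, let

$$\delta=\beta-\alpha,\qquad M=\alpha\vee\beta,\qquad p=\mathbb P(X_i=1)=\frac{\alpha}{1-\delta},\qquad\bar p=1-p,$$

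so that $|\delta|\le M<1$. Write $\lambda=\mathbb ES=np$ and $\sigma^2=\operatorname{Var}S$. For laws on $\mathbb Z_+=\{0,1,\dots\}$, put $d_{\rm TV}(\Pi,\Pi')=\sup_A\{\Pi(A)-\Pi'(A)\}$.

When $\sigma^2\ge\lambda$, the approximating law is $\mathrm{NB}(r,q)$, which has mass $\frac{\Gamma(r+j)}{\Gamma(r)j!}q^r(1-q)^j$ at $j$, with

$$r=\frac{\lambda^2}{\sigma^2-\lambda},\qquad q=\frac{\lambda}{\sigma^2}.$$

For $\sigma^2=\lambda$ this means the Poisson law of mean $\lambda$. When $\sigma^2<\lambda$, it is the binomial law $\mathrm{Bi}(m,\theta)$, with

$$\tilde m=\frac{\lambda^2}{\lambda-\sigma^2},\qquad m=\lfloor\tilde m\rfloor,\qquad\theta=\frac\lambda m.$$

As in Xia and Zhang (2009), the notation $\mathrm{Bi}(m,\theta)$ presupposes $0<\theta<1$. Finally, set

$$\kappa=\frac{|\delta|}{(1-\delta)(1-|\delta|)},\qquad\varepsilon=\kappa\left(3M\sqrt{\frac{2\bar p}{n\alpha}}+\frac{4\bar p}{n}\right).$$

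**Theorem 1.1.**

1. *For $\sigma^2\ge\lambda$,*
$$d_{\rm TV}(\mathcal LS,\mathrm{NB}(r,q))\le\varepsilon.\tag{1.1}$$

2. *For $\sigma^2<\lambda$,*
$$d_{\rm TV}(\mathcal LS,\mathrm{Bi}(m,\theta))\le\frac{\varepsilon}{1-\theta}+\frac{\theta^2(\tilde m-m)}{np(1-\theta)}.\tag{1.2}$$

With $\ell=\frac1\alpha+\frac1{1-\beta}$, which Xia and Zhang write as $\mu_1+\mu_2+2$, their constants are

$$C_0=\frac{|\delta|(5+43M)}{(1-M)^2},\qquad C_1=\frac{10M}{1-M},\qquad C_2=\frac{\bar p(5+23M)}{(1-M)^2},$$

$$K_1=\sqrt{\frac{5\ell}{\min(1-\alpha,\beta,1/2)}},\qquad K_2=\frac{90}{\ell}\left(\frac{1-\alpha}{\alpha^2}+\frac{\beta}{(1-\beta)^2}\right).$$

**Corollary 1.2** (Xia and Zhang (2009), Theorem 1.1)**.**

1. *For $\sigma^2\ge\lambda$,*
$$d_{\rm TV}(\mathcal LS,\mathrm{NB}(r,q))\le C_0\left[\frac{2K_1}{\sqrt n}+\frac{4K_2}{n}+\beta^{\lfloor n/4\rfloor}\right].$$

2. *For $\sigma^2<\lambda$,*
$$d_{\rm TV}(\mathcal LS,\mathrm{Bi}(m,\theta))\le\frac{|p-\theta|C_1+|\delta|C_2}{1-\theta}\left[\frac{2K_1}{\sqrt n}+\frac{4K_2}{n}+M^{\lfloor n/4\rfloor}\right]+\frac{\theta^2(\tilde m-m)}{np(1-\theta)}.$$

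***Remark 1.1.*** The proof shows that, for all $n$, $\alpha$ and $\beta$, each square bracket in Corollary 1.2 can be replaced by $K_1/(5\sqrt n)$, and $C_1$ by $0$.

***Remark 1.2.*** The only results we quote are the standard bounds on increments of solutions to Stein equations, stated in (3.2) and (3.3). They do not involve the chain, and the original proof relies on them too.

## 2. Preliminary study of the generating functions

Write $w=z-1$, and introduce the polynomials

$$G_k(z)=\mathbb Ez^{S_k},\qquad F_k(z)=\mathbb E(z^{S_k}\mid X_0=1),\qquad D_k(z)=\mathbb E[(S_k-kp)z^{S_k}].$$

Since $D_k(1)=0$, the quotient $H_k=D_k/w$ is also a polynomial, and $H_k(1)=D_k'(1)=\operatorname{Var}S_k$. Let $G=\sum_{k\ge0}G_kt^k$, and define $F$, $D$ and $H$ likewise, all as formal power series.

**Lemma 2.1.** *With $\tau=\bar p(1+\delta)/(1-\delta)$,*

$$\tau\,\partial_zG-H=\frac{\delta}{1-\delta}\left[\frac{2p\bar p\,t}{1-\delta t}\,F+\frac{2\beta t-\delta(1+\delta)t^2}{1-\delta^2zt^2}\,D\right].\tag{2.1}$$

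**Proof.** Let $T=P\operatorname{diag}(1,z)$. Then $G_k=(\bar p,p)T^k\mathbf 1$ and $F_k=(0,1)T^k\mathbf 1$. Put

$$Q=\det(I-tT)=1-(1-\alpha+\beta z)t+\delta zt^2=(1-t)(1-\delta t)-wt(\beta-\delta t).$$

By the Cayley–Hamilton theorem, $QF$ and $QG$ have degree at most one in $t$. They are therefore determined by $F_0=G_0=1$, $F_1=1+\beta w$ and $G_1=1+pw$. Using $\beta-p=\delta\bar p$, we find

$$F=\frac{1-\delta t}{Q},\qquad G=\frac{1-\delta(p+\bar pz)t}{Q}.$$

The quotient rule gives

$$\partial_zG=\frac{pt(1-\delta t)^2}{Q^2},\qquad\partial_tG=\frac{\bar p+pz-2\delta zt+\delta^2z(p+\bar pz)t^2}{Q^2}.$$

As $wH=D=z\,\partial_zG-pt\,\partial_tG$, it follows that

$$H=\frac{p\bar p\,t(1-\delta^2zt^2)}{Q^2}.$$

Now observe that

$$\begin{aligned}(1+\delta)(1-\delta t)^2-(1-\delta)(1-\delta^2zt^2)&=\delta\big[2(1-t)(1-\delta t)+\delta(1-\delta)wt^2\big]\\&=\delta\big[2Q+w\{2\beta t-\delta(1+\delta)t^2\}\big].\end{aligned}$$

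Multiply through by $p\bar p\,t/\{(1-\delta)Q^2\}$. The left side becomes $\tau\,\partial_zG-H$. On the right, substitute $1/Q=F/(1-\delta t)$ and $p\bar p\,tw/Q^2=D/(1-\delta^2zt^2)$ to obtain (2.1). $\square$

For a polynomial or power series, let $\|\cdot\|_1$ be the sum of the absolute values of its coefficients. In particular, $\|G_n'\|_1=G_n'(1)=\lambda$.

**Lemma 2.2.** *We have*

$$\Big\|\frac{\sigma^2}{\lambda}G_n'-H_n\Big\|_1\le\lambda\varepsilon.$$

**Proof.** From $\mathbb E(X_{i+1}-p\mid X_i)=\delta(X_i-p)$ we get $\operatorname{Cov}(X_i,X_j)=p\bar p\,\delta^{|i-j|}$. Thus, for $k\ge1$,

$$\operatorname{Var}S_k-\operatorname{Var}S_{k-1}=p\bar p\,\frac{1+\delta-2\delta^k}{1-\delta}\le p\bar p\,\frac{1+|\delta|}{1-\delta}.$$

Consequently, for $k\le n$,

$$\|F_k\|_1=1,\qquad\|D_k\|_1=\mathbb E|S_k-kp|\le\sqrt{\operatorname{Var}S_k}\le\sqrt{\frac{2np\bar p}{1-\delta}}=\lambda\sqrt{\frac{2\bar p}{n\alpha}}.$$

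Expanded as geometric series, the multipliers of $F$ and $D$ inside the bracket of (2.1) have norms at most

$$\frac{2p\bar p}{1-|\delta|}\qquad\text{and}\qquad\frac{2\beta+|\delta|(1+\delta)}{1-\delta^2}\le\frac{2\beta+|\delta|}{1-|\delta|}\le\frac{3M}{1-|\delta|},$$

respectively. Take the coefficient of $t^n$ in (2.1) and write it as

$$\tau G_n'-H_n=U+V,$$

where $U$ comes from $F$ and $V$ from $D$. These are linear combinations of the polynomials $z^jF_k$ and $z^jD_k$, respectively, with $k\le n$. The triangle inequality gives

$$\|U\|_1\le2\kappa p\bar p,\qquad\|V\|_1\le3\kappa M\lambda\sqrt{\frac{2\bar p}{n\alpha}}.$$

Every $D_k$ vanishes at $z=1$, so $V(1)=0$ and $\tau\lambda-\sigma^2=U(1)$. Hence

$$\frac{\sigma^2}{\lambda}G_n'-H_n=U+V-U(1)\frac{G_n'}{\lambda},$$

and the norm of the right side is at most $2\|U\|_1+\|V\|_1\le\lambda\varepsilon$. $\square$

## 3. Proofs of the main results

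For $g:\mathbb Z_+\to\mathbb R$, write $\Delta g(j)=g(j+1)-g(j)$ and $\|\Delta g\|=\sup_{j\ge1}|\Delta g(j)|$. Both approximating laws have a Stein operator of the form

$$\mathcal B_vg(j)=vj\,\Delta g(j)-(j-\lambda)g(j+1),\qquad v>0.$$

The linear functional $z^j\mapsto g(j+1)$ sends the polynomial $vwG_n'-D_n=w(vG_n'-H_n)$ to $\mathbb E\mathcal B_vg(S)$, and it sends $wz^j$ to $\Delta g(j+1)$. By Lemma 2.2, therefore,

$$|\mathbb E\mathcal B_vg(S)|\le\|\Delta g\|\,\|vG_n'-H_n\|_1\le\lambda\|\Delta g\|\left(\varepsilon+\Big|v-\frac{\sigma^2}{\lambda}\Big|\right).\tag{3.1}$$

**Proof of (1.1).** Let $a=\lambda q$, which equals $r(1-q)$ when $q<1$. For each $A\subset\mathbb Z_+$ there is a function $f$ with

$$(a+(1-q)j)f(j+1)-jf(j)=\mathbf 1_A(j)-\mathrm{NB}(r,q)(A)\quad(j\ge0),\qquad\|\Delta f\|\le\frac1a.\tag{3.2}$$

See Brown and Xia (2001), Theorem 2.10, and, for the Poisson case $q=1$, Barbour, Holst and Janson (1992), Lemma 1.1.1. The left side of the equation is $\mathcal B_vg(j)$ with $g=qf$ and $v=1/q=\sigma^2/\lambda$. Since $\|\Delta g\|\le1/\lambda$, (3.1) yields $\mathbb P(S\in A)-\mathrm{NB}(r,q)(A)\le\varepsilon$. $\square$

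For the binomial law we take $v=1-\theta$, so that

$$\mathcal B_{1-\theta}\,g(j)=\theta(m-j)g(j+1)-(1-\theta)jg(j).$$

By Ehm (1991), or Barbour, Holst and Janson (1992), Lemma 9.2.1, for each $A\subset\mathbb Z_+$ there is a function $g$ on $\{0,\dots,m\}$ with

$$\mathcal B_{1-\theta}\,g(j)=\mathbf 1_A(j)-\mathrm{Bi}(m,\theta)(A)\quad(0\le j\le m),\qquad|\Delta g(j)|\le\frac1{m\theta(1-\theta)}\quad(1\le j<m).\tag{3.3}$$

Here $g(m+1)$ has coefficient zero and may be chosen freely. Because $S$ can exceed $m$, we extend $g$ by the device of Xia and Zhang (2009), Lemma 3.1.

**Lemma 3.1.** *The function $g$ in (3.3) extends to $\mathbb Z_+$ so that $\|\Delta g\|\le1/\{\lambda(1-\theta)\}$ and*

$$\mathcal B_{1-\theta}\,g(j)\ge\mathbf 1_A(j)-\mathrm{Bi}(m,\theta)(A)\qquad(j\ge0).$$

**Proof.** For $j>m$ put $g(j)=-c$, where $c=1/\{\lambda(1-\theta)\}-g(m)$. The bound on $\|\Delta g\|$ is then immediate. Equation (3.3) at $j=m$ gives $(m-\lambda)g(m)\le\mathrm{Bi}(m,\theta)(A)$, whence

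$$(m-\lambda)c\ge\frac1\theta-\mathrm{Bi}(m,\theta)(A)>0.$$

So $c>0$, and for $j>m$ we have $\mathcal B_{1-\theta}\,g(j)=(j-\lambda)c\ge(m-\lambda)c\ge1-\mathrm{Bi}(m,\theta)(A)$. $\square$

**Proof of (1.2).** Since $\sigma^2/\lambda=1-\lambda/\tilde m$,

$$\Big|1-\theta-\frac{\sigma^2}{\lambda}\Big|=\frac{\lambda}{m}-\frac{\lambda}{\tilde m}\le\frac{\lambda(\tilde m-m)}{m^2}=\frac{\theta^2(\tilde m-m)}{np}.$$

With $g$ from Lemma 3.1, inequality (3.1) now gives, for every $A$,

$$\mathbb P(S\in A)-\mathrm{Bi}(m,\theta)(A)\le\mathbb E\mathcal B_{1-\theta}\,g(S)\le\frac1{1-\theta}\left(\varepsilon+\frac{\theta^2(\tilde m-m)}{np}\right).\qquad\square$$

**Proof of Corollary 1.2.** We have $\ell=1/(\alpha\bar p)>2$ and $K_1^2\ge10\ell$. Hence $\sqrt{2\bar p/\alpha}=\bar p\sqrt{2\ell}\le\bar pK_1/\sqrt5$ and $4/n\le K_1/\sqrt n$. Also $\kappa\le|\delta|/(1-M)^2$. Therefore

$$\varepsilon\le\frac{|\delta|\,\bar p\,(1+3M/\sqrt5)}{(1-M)^2}\,\frac{K_1}{\sqrt n}\le|\delta|C_2\,\frac{K_1}{5\sqrt n}\le C_0\,\frac{K_1}{5\sqrt n}.$$

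Inserting this in (1.1) and (1.2) proves both parts, and Remark 1.1 as well. $\square$
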